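\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tw}{tw}
\newcounter{claim}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{claim}\noindent(\theclaim)~\emph{#1}\par\medskip}

\title{A short proof that clock-free graphs are clean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is \emph{clock-free} if no vertex outside a hole has two non-adjacent neighbours in that hole. Chudnovsky, Hajebi and Spirkl proved that in such a graph, large treewidth forces a large clique, an induced subdivision of a large wall, or an induced line graph of such a subdivision. We give a short proof, which reduces their theorem directly to the case of bounded maximum degree.
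\end{abstract}

\maketitle

\section{Introduction}

We consider finite simple graphs. For a set $X$ of vertices of a graph $G$, the subgraphs induced by $X$ and by its complement are denoted by $G[X]$ and $G\setminus X$. We say that $G$ \emph{contains} a graph $H$ if some induced subgraph of $G$ is isomorphic to $H$.

A \emph{tree decomposition} of $G$ consists of a tree and, for each of its nodes, a subset of $V(G)$ called a \emph{bag}. The ends of every edge must share a bag, and for every vertex, the nodes whose bags include it must form a non-empty subtree. The \emph{treewidth} $\tw(G)$ is the least $k$ for which this can be done with bags of size at most $k+1$.

The \emph{$t$-basic obstructions} are $K_{t+1}$, $K_{t,t}$, the subdivisions of the $(t\times t)$-wall, and the line graphs of these subdivisions. A graph containing none of them is \emph{$t$-clean}, and a class is \emph{clean} if, for every $t\geq 1$, its $t$-clean members have bounded treewidth. Korhonen \cite{korhonen} proved that every class of bounded maximum degree is clean. The constructions of Pohoata \cite{pohoata} and of Sintiari and Trotignon \cite{layered} show that the class of all graphs is not.

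A \emph{hole} is an induced cycle of length at least four, and a \emph{clock} is a hole together with one further vertex that has two non-adjacent neighbours in it. Thus a graph is \emph{clock-free}, that is, it contains no clock, precisely when for every hole $H$ and every vertex $v$ outside $H$, the neighbours of $v$ in $H$ form a clique. Our purpose is to give a new proof of the following.

\begin{theorem}[Chudnovsky, Hajebi and Spirkl \cite{xiv}]\label{thm:main}
Clock-free graphs form a clean class.
\end{theorem}

This was conjectured by Abrishami, Alecu, Chudnovsky, Hajebi, Spirkl and Vu\v{s}kovi\'c \cite{v}, who proved it when prisms and pyramids are also excluded. The proof in \cite{xiv} analyses three-path configurations to find cutsets made of two cliques, shows that suitably chosen cutsets do not cross, decomposes along them to obtain a ``central bag,'' and lifts a balanced separator from that bag. The treewidth of the bag is bounded using an extension of Korhonen's theorem from \cite{v}.

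Our proof needs none of these steps. In Section~\ref{sec:holes} we show that in a clock-free graph with no clique cutset, every two non-adjacent vertices lie in a hole. In Section~\ref{sec:models} we certify large treewidth by a ``model'' of a highly connected graph $F$ of bounded degree, and in Section~\ref{sec:minimal} we show that a minimal model has bounded degree too. Roughly, for each vertex $v$, minimality leaves only a part with no clique cutset, in which the neighbours of $v$ must form a clique, and a few paths that start at $v$. Korhonen's theorem then applies. The only results we quote are that theorem and the Grid Theorem; both are stated in Section~\ref{sec:end}.

\section{Definitions}\label{sec:defs}

We identify induced subgraphs with their vertex sets. A set $X\subseteq V(G)$ is \emph{connected} if it is non-empty and $G[X]$ is connected. The set of neighbours of a vertex $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. Paths need not be induced unless we say so.

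A \emph{clique} is a possibly empty set of pairwise adjacent vertices, and $\omega(G)$ is the largest size of a clique in $G$. A set $X$ is a \emph{cutset} if $G\setminus X$ has at least two components, and a \emph{clique cutset} if it is also a clique. In particular, every disconnected graph has a clique cutset. A graph is \emph{$k$-connected} if it has more than $k$ vertices and no cutset of size less than $k$.

The \emph{$(k\times k)$-grid} has vertex set $\{1,\dots,k\}^2$, with $(i,j)$ adjacent to $(i',j')$ when $|i-i'|+|j-j'|=1$. For $k\geq 2$, it has treewidth $k$.

\section{Holes through two vertices}\label{sec:holes}

We start with an observation from \cite{v}, and include its proof.

\begin{lemma}\label{lem:star}
Let $G$ be a clock-free graph with no clique cutset. If $v\in X\subseteq N[v]$, then $X$ is not a cutset of $G$.
\end{lemma}

\begin{proof}
Otherwise, choose a cutset $X$ that is minimal subject to $v\in X\subseteq N[v]$. Then every vertex of $X\setminus\{v\}$ has a neighbour in every component of $G\setminus X$. As $X$ is not a clique, there are non-adjacent $x,y\in X\setminus\{v\}$. Two induced paths from $x$ to $y$, with interiors in different components of $G\setminus X$, form a hole. Together with $v$, this is a clock.
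\end{proof}

The next lemma reroutes a hole through a neighbouring vertex. Claim \eqref{st:clean} in its proof finds a clock by comparing where two vertices first attach to a path, a device also used in \cite{xiv}.

\begin{lemma}\label{lem:reroute}
Let $G$ be a clock-free graph with no clique cutset, let $H$ be a hole in $G$, and let $u\notin H$ have a neighbour in $H$. Then there are two holes through $u$ whose union includes $H$.
\end{lemma}

\begin{proof}
The neighbours of $u$ in $H$ form a clique, so there are two cases. In each, we define vertices $c,x,y$ and a set $X$.
\begin{enumerate}[(a)]
\item If $u$ has one neighbour in $H$, call it $c$, let $x,y$ be the neighbours of $c$ in $H$, and let $X=N[c]\setminus\{u\}$.
\item If $u$ has two adjacent neighbours in $H$, call them $x,y$, let $c=u$, and let $X=(N[x]\cap N[y])\setminus\{u\}$.
\end{enumerate}
In both cases $c$ is adjacent to $x$ and $y$, and $Z=H\setminus X=H\setminus\{c,x,y\}$ is a non-empty induced path in which neither $c$ nor $u$ has a neighbour.

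By Lemma~\ref{lem:star}, the graph $G\setminus X$ is connected. Take a shortest path in it from $u$ to $Z$, remove its last vertex, and in case (a) add $c$ at the start. We obtain an induced path $R$ through $u$, with vertices $c=r_0,r_1,\dots,r_m$ in order, where $m\geq 1$, such that:
\begin{itemize}
\item $r_1,\dots,r_m\notin H$, and $r_m$ is the only vertex of $R$ with a neighbour in $Z$; and
\item $r_1$ is adjacent to neither of $x,y$ in case (a), and to at most one of them in case (b).
\end{itemize}
Extend $R$ to an induced path $R_x$ by entering $Z$ at the neighbour of $r_m$ nearest to the end of $Z$ adjacent to $x$, and following $Z$ to that end. Define $R_y$ in the same way. Since the neighbours of $r_m$ in $H$ form a clique, we have $Z\subseteq R_x\cup R_y$.

\sta{\label{st:clean}Neither $x$ nor $y$ has a neighbour in $\{r_1,\dots,r_m\}$.}

Otherwise, let $i\geq 1$ be least such that $r_i$ is adjacent to $x$ or $y$, say to $x$. Then $y$ is non-adjacent to $r_1$: this follows from the second bullet if $i=1$, and from the choice of $i$ if not. Follow $R_y$ from $c$ until the next neighbour of $y$. With $y$, this subpath forms a hole $H'$ that includes $c,r_1,\dots,r_i$ and avoids $x$. The neighbours $c$ and $r_i$ of $x$ in $H'$ must be adjacent, so $i=1$. By the second bullet, we are in case (b). But then $y$ and $r_1$ are non-adjacent neighbours of $x$ in $H'$, a contradiction. This proves \eqref{st:clean}.

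\medskip

By \eqref{st:clean}, both $R_x\cup\{x\}$ and $R_y\cup\{y\}$ are holes. Each passes through $u$, and their union includes $Z\cup\{c,x,y\}\supseteq H$.
\end{proof}

We now imitate the usual inductive proof of Whitney's theorem that every two vertices of a $2$-connected graph lie in a cycle. Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c \cite{rtv} obtained the same conclusion for (theta, wheel)-free graphs from a decomposition theorem.

\begin{theorem}\label{thm:hole}
In a clock-free graph $G$ with no clique cutset, every two non-adjacent vertices lie in a common hole.
\end{theorem}

\begin{proof}
Let $a,b$ be distinct and non-adjacent, and let $U$ be the union of all holes through $a$. The set $N(a)$ is a cutset, so it has two non-adjacent vertices $x,y$. By Lemma~\ref{lem:star}, some induced path from $x$ to $y$ avoids $N[a]\setminus\{x,y\}$. It forms a hole with $a$, and so $U\neq\emptyset$. By Lemma~\ref{lem:reroute}, every vertex with a neighbour in $U$ belongs to $U$. Since $G$ is connected, it follows that $b\in U$.
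\end{proof}

\section{Models}\label{sec:models}

Large treewidth does not force a highly connected minor, as planar graphs show. It does once each vertex may be used twice. For graphs $F$ and $G$, an \emph{$F$-model} in $G$ is a family $(B_x:x\in V(F))$ of connected subsets of $V(G)$ such that:
\begin{itemize}
\item $B_x\cup B_y$ is connected for every edge $xy$ of $F$; and
\item each vertex of $G$ belongs to $B_x$ for at most two vertices $x$ of $F$.
\end{itemize}
These ``half-integral'' minor models, and the two facts below, are well known; compare Reed and Wood \cite{reedwood}.

\begin{lemma}\label{lem:model}
Let $F$ and $G$ be graphs, and let $n=|V(F)|$.
\begin{enumerate}[(i)]
\item If the $(n\times n)$-grid is a minor of $G$, then $G$ has an $F$-model.
\item If $G$ has an $F$-model, then $\tw(F)\leq 2\tw(G)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $V(F)=\{1,\dots,n\}$, and let $V_{i,j}\subseteq V(G)$ be the branch set of the grid vertex $(i,j)$. Put $B_i=\bigcup_{j}(V_{i,j}\cup V_{j,i})$, the union of row $i$ and column $i$. These sets are connected and pairwise intersecting, and a vertex of $V_{i,j}$ lies only in $B_i$ and $B_j$.

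For (ii), take an $F$-model $(B_x:x\in V(F))$ and an optimal tree decomposition of $G$, and replace each bag $W$ by $\{x: B_x\cap W\neq\emptyset\}$. This at most doubles its size. As $B_x$ is connected, the nodes whose bags meet $B_x$ form a non-empty subtree. If $xy\in E(F)$, then $B_x$ and $B_y$ share a vertex or are joined by an edge, so some bag meets both. Hence we obtain a tree decomposition of $F$.
\end{proof}

When $F$ is highly connected, we can remove all clique cutsets from a model.

\begin{lemma}\label{lem:shrink}
Let $F$ be $(2t+1)$-connected, let $\omega(G)\leq t$, and let $(B_x:x\in V(F))$ be an $F$-model in $G$. Then there are sets $A_x\subseteq B_x$ that form an $F$-model whose union induces a graph with no clique cutset.
\end{lemma}

\begin{proof}
Choose sets $A_x\subseteq B_x$ forming an $F$-model whose union $A$ is minimal, and suppose that $K$ is a clique cutset of $G[A]$. The set $S=\{x:A_x\cap K\neq\emptyset\}$ has size at most $2t$, so $F\setminus S$ is connected. Hence the sets $A_x$ with $x\notin S$ all lie in one component of $G[A]\setminus K$. Let $D$ be another component. Then no set $A_x$ is included in $D$.

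An induced path in $G[A]$ with both ends outside $D$ avoids $D$, for otherwise it would have two non-consecutive vertices in the clique $K$. So if $Y\subseteq A$ is connected and not included in $D$, then $Y\setminus D$ is connected. Applying this to each $A_x$, and to $A_x\cup A_y$ for each edge $xy$ of $F$, we see that the sets $A_x\setminus D$ form an $F$-model. This contradicts the minimality of $A$.
\end{proof}

\section{Inside a minimal model}\label{sec:minimal}

We now combine Theorem~\ref{thm:hole} and Lemma~\ref{lem:shrink}. It is essential that the following bound does not depend on the number of vertices of $F$.

\begin{theorem}\label{thm:degree}
Let $F$ be a $(2t+3)$-connected graph of maximum degree at most $\Delta$, and let $G$ be a clock-free graph with $\omega(G)\leq t$. Suppose that $G$ has an $F$-model, and that no proper induced subgraph of $G$ has one. Then $G$ has maximum degree at most $2\Delta+t$.
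\end{theorem}

\begin{proof}
Fix an $F$-model $(B_x:x\in V(F))$ and a vertex $v$ of $G$. Let $X=\{x:v\in B_x\}$. Then $|X|\leq 2$, so $F\setminus X$ is $(2t+1)$-connected. By Lemma~\ref{lem:shrink}, there are sets $A_y\subseteq B_y$, for $y\in V(F)\setminus X$, that form an $(F\setminus X)$-model whose union $A$ induces a graph with no clique cutset. Note that $v\notin A$.

\sta{\label{st:few}The vertex $v$ has at most $t$ neighbours in $A$.}

By Theorem~\ref{thm:hole}, two non-adjacent neighbours of $v$ in $A$ would lie in a hole of $G[A]$, giving a clock in $G$. So $N(v)\cap A$ is a clique. This proves \eqref{st:few}.

\medskip

Next we reattach $v$. Let $xy$ be one of the at most $2\Delta$ edges of $F$ with $x\in X$ and $y\notin X$. A \emph{link} for $xy$ is a path from $v$ to a vertex of $A_y$ that can be partitioned into a non-empty initial segment in $B_x$ and a non-empty final segment in $B_y$. A link exists: take a shortest path from $v$ to $B_y$ in the connected set $B_x\cup B_y$, and continue within $B_y$ to $A_y$. Choose a shortest link for $xy$, and let $P_{xy}\subseteq B_x$ and $Q_{xy}\subseteq B_y$ be the vertex sets of its two segments. Then $v$ has only one neighbour in this link, since an edge from $v$ to a later vertex would give a shorter link.

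\sta{\label{st:cover}Every vertex of $G\setminus\{v\}$ lies in $A$ or in one of the chosen links.}

For $x\in X$ and $y\in V(F)\setminus X$, put
\[
B'_x=\{v\}\cup\bigcup_{z\notin X,\ xz\in E(F)}P_{xz}
\qquad\text{and}\qquad
B'_y=A_y\cup\bigcup_{z\in X,\ zy\in E(F)}Q_{zy}.
\]
These sets are connected. Each is a subset of the corresponding set of the original model, so no vertex is used more than twice. For each edge of $F$, the sets assigned to its ends have connected union: if both ends are in $X$, the sets share $v$; if neither is, we use that the sets $A_y$ form an $(F\setminus X)$-model; and otherwise the chosen link joins them. Thus we have an $F$-model, and by the minimality of $G$, its union is $V(G)$. This proves \eqref{st:cover}.

\medskip

By \eqref{st:few} and \eqref{st:cover}, and since $v$ has one neighbour in each of at most $2\Delta$ links, the degree of $v$ is at most $t+2\Delta$.
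\end{proof}

\section{Completing the proof}\label{sec:end}

Here are the two results that we quote.

\begin{theorem}[Robertson and Seymour \cite{gmv}]\label{thm:grid}
For every $n\geq 1$ there is an integer $g(n)$ such that the $(n\times n)$-grid is a minor of every graph of treewidth at least $g(n)$.
\end{theorem}

\begin{theorem}[Korhonen \cite{korhonen}; see \cite{v} for this formulation]\label{thm:korhonen}
For all $t,d\geq 1$ there is an integer $q(t,d)\geq 1$ with the following property. If $G$ has maximum degree at most $d$ and $\tw(G)\geq q(t,d)$, then $G$ contains a subdivision of the $(t\times t)$-wall or the line graph of such a subdivision.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $t\geq 1$, let
\[
s=2t+3,\qquad q=q(t,8s+t),\qquad k=2q+1.
\]
Construct $F$ from the $(k\times k)$-grid by replacing each vertex with $s$ pairwise non-adjacent copies, where copies of adjacent vertices are adjacent. Then $F$ has $sk^2$ vertices, maximum degree at most $4s$, and treewidth at least $k$. It is also $s$-connected: after deleting fewer than $s$ vertices, we can still choose one copy of each grid vertex; these copies form a connected set, and every other vertex has a neighbour in it.

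We show that every $t$-clean clock-free graph $G$ satisfies $\tw(G)<g(sk^2)$. Otherwise, $G$ has an $F$-model, by Theorem~\ref{thm:grid} and Lemma~\ref{lem:model}(i). Let $G'$ be a minimal induced subgraph of $G$ that has an $F$-model. Since $\omega(G')\leq t$, Theorem~\ref{thm:degree} shows that $G'$ has maximum degree at most $8s+t$. By Lemma~\ref{lem:model}(ii), we have $\tw(G')\geq (k-1)/2=q$. Now Theorem~\ref{thm:korhonen} shows that $G'$, and hence $G$, contains a $t$-basic obstruction, a contradiction.
\end{proof}

\end{document}
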